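# Proof of the metal–supermetal crossover law for strongly kicked quantum rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** At quantum resonance, ħ = 4πp/q, the energy of a kicked rotor grows first linearly (a "metal") and then quadratically (a "supermetal"). Field theory and simulations indicate that the crossover, at times of order q, depends only on symmetry. We prove this for deterministic rotors, including the standard one, when q is a large prime and the kicks are very strong. The energy is averaged over p and over the initial momentum. No disorder or random-matrix hypothesis is assumed. Both crossover curves are elementary functions, and the orthogonal one carries a logarithmic correction at long times.

## I. Introduction

Quantum systems with chaotic classical dynamics are expected to behave like random matrices, but this can rarely be proved for a given Hamiltonian. A standard test case is the kicked rotor,

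$$\hat H=H_0(\hat n)+K\cos\hat\theta\sum_m\delta(t-m),\tag{1}$$

where the usual choice is $H_0=\hbar^2\hat n^2/2$. For ħ = 4πp/q this system is periodic in momentum space, and its energy eventually grows as $t^2$ [1]. This asymptotic regime is understood rigorously [2].

The approach to it is subtler. Tian and Altland [3] derived a universal crossover from linear to quadratic growth from a supersymmetric field theory. Fang, Tian and Wang [4] argued that there are two such laws, orthogonal and unitary, selected by the inversion symmetry of $H_0$, and they tested both numerically. They also obtained the laws from a random-matrix ansatz that Wójcik and Dorfman had introduced for multibaker maps [5]. Each derivation contains an uncontrolled step: either a field-theoretic approximation, or an assumption on the statistics of eigenvalues and velocity matrix elements. We know of no proof of the crossover for a kicked rotor.

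Here we give one. Very strong kicks generate independent phases, and averaging over p turns the energy into a return probability. We compute this probability at times of order q by inserting the phases one at a time and applying the Bourgade–Huang characterization of the sine process [6]. Gradual insertion of randomness is a familiar method for band matrices [7]. The closest analysis we know is that of Yang and Yin for the Anderson model [8], who credit two OpenAI preprints for key ideas. They too control fourth moments of the resolvent and compare diagonal noise with Gaussian matrix noise. For us, spectral universality is an intermediate step, for which we claim no priority. The new result is the dynamical law.

Section II defines the models. Section III states the law and reduces it to the return probability, and Sec. IV gives examples. Section V computes the return probability, and Sec. VI concludes. Two estimates are proved in the appendices.

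## II. Model and symmetry

### A. Resonant rotors

Let q be an odd prime and write $e(u)=e^{2\pi iu}$. The Floquet operator is

$$\hat U=\chi(\hat n)\,e^{-ik\cos\hat\theta},\qquad \chi(n)=e^{-iH_0(n)/\hbar},\quad k=K/\hbar .\tag{2}$$

Resonance means that χ has period q. The symmetric splitting used in Ref. [4] gives the same transition probabilities.

As in Sec. V of Ref. [4], we average the energy over initial momenta and measure it in units of $qk^2/4$:

$$\mathcal E_\chi(t)=\frac4{qk^2}\cdot\frac1q\sum_{n_0=0}^{q-1}\frac12\sum_n(n-n_0)^2\,|\langle n|\hat U^t|n_0\rangle|^2 .\tag{3}$$

We also average over the dilations $\chi_a(n)=\chi(an)$, $a=1,\dots,q-1$. For the standard rotor, a dilation only changes the numerator p.

### B. Symmetry index

A sequence $\chi=\chi^{(q)}$ is called *admissible with index β* if the following hold, uniformly in $r\in\mathbb Z_q$. All sums run over $n\in\mathbb Z_q$.

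1. $|\sum\chi(n)e(nr/q)|\le q^{1/2+o(1)}$.
2. $|\sum\chi(n+r)\bar\chi(n)|\le q^{1/2+o(1)}$ for $r\ne0$.
3. Either $\chi(r_0-n)\equiv\chi(n)$ for some $r_0$, and then β = 1; or $|\sum\chi(n)\bar\chi(r-n)|\le q^{1/2+o(1)}$, and then β = 2.

Thus β = 1 means inversion symmetry about some center, which need not be n = 0.

## III. Theory of the crossover

### A. Crossover law

Let $K_\beta$ be the spectral form factors of random matrix theory [9]. They are $K_2(u)=\min(u,1)$ and

$$K_1(u)=2u-u\ln(1+2u)\quad(u\le1),\qquad K_1(u)=2-u\ln\frac{2u+1}{2u-1}\quad(u\ge1).$$

Define

$$F_\beta(\tau)=\tau+\Big(\frac2\beta-1\Big)\tau^2+2\int_0^\tau(\tau-u)K_\beta(u)\,du .\tag{4}$$

**Theorem.** *Let χ be admissible with index β, and give each rotor $\chi_a$ any kick strength $k\ge e^{q^2}$. Then for every T, as q → ∞ through primes,*

$$\max_{0\le t\le Tq}\Big|\frac1{q-1}\sum_{a=1}^{q-1}\mathcal E_{\chi_a}(t)-F_\beta(t/q)\Big|\longrightarrow0 .$$

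Integrating Eq. (4) gives $F_2=\tau+\tau^3/3$ for τ ≤ 1 and $F_2=\tau^2+1/3$ for τ ≥ 1. This is the law predicted in Refs. [3,4]. In the orthogonal class,

$$F_1=\begin{cases}\frac56\tau+\frac23\tau^2+\frac{17}{18}\tau^3+\frac1{12}(1-\tau)(1+2\tau)^2\ln(1+2\tau),&\tau\le1,\\[4pt]
\frac73\tau^2+\frac19+\frac1{12}\big[(\tau+1)(2\tau-1)^2\ln(2\tau-1)-(\tau-1)(2\tau+1)^2\ln(2\tau+1)\big],&\tau\ge1 .\end{cases}$$

At long times,

$$F_1(\tau)=2\tau^2+\tfrac16\ln 2\tau+\tfrac13+O(\tau^{-2}).$$

The function (4) is the large-q limit of the ansatz of Ref. [4], whose simplified orthogonal formula omits the logarithm. We have not compared $F_1$ analytically with the triple integral also given there. The same function is known from the linear-response theory of fidelity [10].

### B. Reduced system

Decompose a wave function into fibers $(\psi(\theta_x))_{x\in\mathbb Z_q}$, where $\theta_x=\theta+2\pi x/q$. On each fiber, $\hat U$ acts as $U_\theta=BD_\theta$, with

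$$B_{xy}=b(x-y),\qquad b(d)=\frac1q\sum_n\chi(n)e(nd/q),\qquad D_\theta=\operatorname{diag}(e^{-ik\cos\theta_x}).$$

The average over $n_0$ becomes the θ-average of the normalized trace. Since $\hat U^\dagger\hat n\hat U=\hat n+k\sin\hat\theta$, we have

$$\mathcal E_\chi(t)=\frac2q\sum_{l,l'=0}^{t-1}\mathcal C_\chi(l-l'),\qquad
\mathcal C_\chi(l)=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,\frac1q\sum_{x,y}\sin\theta_x\sin\theta_y\,|(U_\theta^l)_{xy}|^2 .\tag{5}$$

The function $\mathcal C_\chi$ is even, and $\mathcal C_\chi(0)=1/2$.

Fix $1\le l\le Tq$. The quantity $|(U_\theta^l)_{xy}|^2$ is a trigonometric polynomial in the phases $k\cos\theta_x$. Its frequencies $\nu\in\mathbb Z^q$ satisfy $\sum\nu_x=0$ and $\sum|\nu_x|\le2l$. Its coefficients have total modulus at most $q^l$, because each row of B has $\ell^1$ norm at most $\sqrt q$.

The phase of the term ν is $k\operatorname{Re}(e^{i\theta}\mu)$, where $\mu=\sum\nu_xe(x/q)$. Since q is prime, μ is a nonzero algebraic integer whenever ν ≠ 0. Its norm is then at least 1 and its conjugates have modulus at most 2l, so $|\mu|\ge(2l)^{-q}$.

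The θ-integral of such a term is a combination of $J_0(k|\mu|)$ and $J_2(k|\mu|)$, and is $O((k|\mu|)^{-1/2})$. The terms ν ≠ 0 therefore contribute

$$O\big(q^{l+1}(2l)^{q/2}k^{-1/2}\big)=O(e^{-q^2/3})$$

to $\mathcal C_\chi(l)$.

The term ν = 0 is an average over independent uniform phases. Let D be a diagonal matrix of such phases, and put $p_l(d)=\mathbb E|((DB)^l)_{x+d,x}|^2$. This does not depend on x, and it is unchanged if DB is replaced by BD. Passing from χ to $\chi_a$ replaces $b(d)$ by $b(d/a)$, which only relabels the sites. Hence

$$\mathcal C_{\chi_a}(l)=\frac12\sum_d\cos(2\pi ad/q)\,p_l(d)+O(e^{-q^2/3}).$$

For d ≠ 0 the cosine averages over a to $-1/(q-1)$. Also $\sum_dp_l(d)=1$. In terms of the return probability $P(l)=p_l(0)$, we obtain

$$\frac1{q-1}\sum_a\mathcal E_{\chi_a}(t)=\frac tq+2\sum_{l=1}^{t}\frac{t-l}q\,\frac{qP(l)-1}{q-1}+o(1).\tag{6}$$

### C. From the return probability to the energy

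Let J be the matrix with all entries 1/N. Consider N × N unitaries B such that

$$\max|B_{xy}|\le N^{-1/2+o(1)},\qquad \big\|(|B_{xy}|^2)-J\big\|\le N^{-1/2+o(1)},\tag{7a}$$

$$B=B^T\ \ (\beta=1)\qquad\text{or}\qquad\big\|(B_{xy}\bar B_{yx})\big\|\le N^{-1/2+o(1)}\ \ (\beta=2).\tag{7b}$$

**Proposition.** *Assume (7). Let U = DB and $P(l)=N^{-1}\sum_x\mathbb E|(U^l)_{xx}|^2$. Then for every λ > 0,*

$$\sum_{l\ge1}e^{-\lambda l/N}P(l)\longrightarrow\int_0^\infty e^{-\lambda u}\Big(\frac2\beta+K_\beta(u)\Big)du .$$

*Proof of the Theorem.* Take N = q. The entries of B are the sums in condition 1, divided by q. The two matrices in (7) are circulant, and their eigenvalues are the sums in conditions 2 and 3, divided by q. The eigenvalue at r = 0 in condition 2 is removed by J.

If β = 1, then $b(d)=e(r_0d/q)b(-d)$. Conjugation by $\operatorname{diag}(e(hx/q))$, with $2h\equiv r_0$, makes B symmetric and does not change P. So (7) holds in both classes.

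Since P ≥ 0, the continuity theorem for Laplace transforms shows that $\sum_{l\ge1}P(l)\delta_{l/q}$ converges vaguely on [0, ∞) to $(2/\beta+K_\beta(u))\,du$. Integrate against the equicontinuous family $(\tau-u)_+$, τ ≤ T. Equation (6) then gives Eq. (4), uniformly in τ. ∎

## IV. Examples

### A. Polynomial free Hamiltonians

Let $\chi(n)=e(-f(n)/q)$, where f is a polynomial over $\mathbb Z_q$ of bounded degree at least 2. Weil's bound [11] states that $|\sum_ne(g(n)/q)|\le(\deg g-1)\sqrt q$ for $1\le\deg g<q$. It gives conditions 1 and 2.

If $f(n)-f(r-n)$ is constant, then it vanishes, as one sees at n = r/2. Otherwise Weil's bound applies to it. So condition 3 holds too, with β = 1 exactly when f is symmetric about some point.

For $f=pn^2$ or $f=pn^3$, the numerators p split into at most three dilation orbits of equal size. Applying the Theorem to each orbit gives the following.

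**Corollary.** *Let $K\ge4\pi e^{q^2}$, and average the energy (3) over ħ = 4πp/q, p = 1, …, q − 1. For the standard rotor the average converges to $F_1(t/q)$. For $H_0=\hbar^2\hat n^3/2$ it converges to $F_2(t/q)$.*

### B. Kicked Harper model

Let $\chi(n)=\exp[-i\ell\cos(2\pi n/q+\phi)]$, with φ = 0 or π/2. Here the dilation average is the average over p at fixed ℓ.

The numbers $\cos(2\pi n/q+\phi)$, $1\le n\le(q-1)/2$, are rationally independent. As ℓ ranges over a long interval, the corresponding values χ(n) therefore become independent and uniform. The remaining values obey $\chi(-n)=\chi(n)$ for φ = 0, and $\chi(-n)=\bar\chi(n)$ for φ = π/2. The value χ(0) changes each sum in Sec. II B by O(1).

Each sum that must be small has mean O(1), and each phase enters O(1) of its terms. By Azuma's inequality, all these sums are at most $\sqrt q\ln q$ with probability tending to 1. Thus the Theorem applies to a set of ℓ whose lower density tends to 1, with β = 1 for φ = 0 and β = 2 for φ = π/2.

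## V. Universality of the return probability

We now prove the Proposition. An event holds *with overwhelming probability* (w.o.p.) if its failure probability is smaller than every power of N. We write $X\prec Y$ if $|X|\le N^\epsilon Y$ w.o.p. for every ε > 0. We use tr = Tr/N, and "avg" denotes an average over sites.

### A. Closing the channels

Order the sites uniformly at random, independently of D. Insert their phases one at a time; we call this closing a site. Let $A_m$ be the set of the m sites still open, and let $\mathcal F_m$ be the information revealed so far. Let $D^{(m)}$ be D with its entries on $A_m$ set to zero. Define

$$G_m(z)=(1-zD^{(m)}B)^{-1},\qquad R_m=BG_m=(B^\dagger-zD^{(m)})^{-1}.$$

Then $G_m=1+zD^{(m)}R_m$ and $R_N=B$, and $G=G_0$ is the resolvent of U. The inverses exist almost surely at z = 1 as well. If β = 1, then $R_m$ is symmetric.

Closing the site j gives

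$$R_{m-1}=R_m+c\,R_me_je_j^\dagger R_m,\qquad c=\frac{zD_j}{1-zD_j(R_m)_{jj}} .\tag{8}$$

Given $\mathcal F_m$, the site j is uniform in $A_m$ and the phase $D_j$ is uniform. If $|z(R_m)_{jj}|<1$, every positive power of c has mean zero.

Write $A=A_m$, and let $1_A$ be the projection onto A. With $T=zD^{(m)}B$, both $G_m(1-TT^\dagger)G_m^\dagger$ and $G_m^\dagger(1-T^\dagger T)G_m$ equal $G_m+G_m^\dagger-1$. This gives the Ward identities

$$\begin{aligned}2\operatorname{Re}\langle u,G_mu\rangle-\|u\|^2&=|z|^2\|1_AG_m^\dagger u\|^2+(1-|z|^2)\|G_m^\dagger u\|^2\\&=|z|^2\|1_AR_mu\|^2+(1-|z|^2)\|G_mu\|^2 .\end{aligned}\tag{9}$$

At z = 1 we have, in matrix form,

$$G_m1_AG_m^\dagger=G_m+G_m^\dagger-1,\qquad R_m1_AR_m^\dagger=1+R_mD^{(m)}+(R_mD^{(m)})^\dagger .\tag{10}$$

Hence the A × A block $S=S_m$ of $R_m(1)$ is unitary. It is the scattering matrix of the open sites, and Eq. (8) acts on it as a version of Neretin's projection [12].

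**Lemma 1.** *Fix δ ∈ (0, 1/4) and ε ∈ (0, 1/200), and put $\Lambda_m=m^{-1/2+\varepsilon}$. Let $N^\delta\le m\le N^{1/2}$.*

*(a) W.o.p., $\|R_m(1)\|_{\max}\lesssim\Lambda_m$, and $\|R_m(z)-R_m(1)\|_{\max}\lesssim\Lambda_m^2$ for $|z-1|\lesssim1/N$. The same holds with any point of the unit circle in place of 1.*

*(b) $\mathbb E\sum_{a,b}|S_{ab}|^4=2+O(m^{-1/5})$ and $\mathbb E\sum_{a,b}|S_{ab}S_{ba}|^2=2/\beta+O(m^{-1/5})$.*

Set $M=\lfloor N^{1/4}\rfloor$ and, for the rest of this section, $A=A_M$. Two applications of the resolvent identity give

$$G=G_M+G_M\Gamma R_M,\qquad \Gamma=z1_AGD1_A=1_A(G-1)B^\dagger1_A .\tag{11}$$

**Lemma 2.** *Let $1-|z|\gtrsim1/N$. Then $G_{xy}\prec1$, and the trace norm of Γ is $\prec M$. If $u,v\in\mathbb C^A$ depend only on $\mathcal F_M$ and on auxiliary independent randomness, then $\langle u,\Gamma v\rangle\prec\|u\|\|v\|$.*

The proofs are in Appendices A and B.

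### B. A Wick rule on the scale of the level spacing

**Lemma 3.** *Let each of $Y^1,Y^2$ be $G(z)-1$ or its adjoint, at points with $|z-1|\lesssim1/N\lesssim1-|z|$. Then*

$$\mathbb E\,\Big|\operatorname{avg}_xY^1_{xx}Y^2_{xx}-\operatorname{tr}Y^1\operatorname{tr}Y^2-\frac2{\beta N^2}\operatorname{Tr}Y^1Y^2\Big|^2\lesssim N^{-1/25}.\tag{12}$$

*Proof.* The entries of $Y^i$ are $\prec1$, so restricting all sums to closed sites costs only $O_\prec(M/N)$. Replace each Y by $D^{-1/2}YD^{1/2}$. This leaves (12) unchanged and makes Y symmetric when β = 1.

*Step 1: factorization.* Write $G^\circ=G_M(1)$ and $R^\circ=R_M(1)$. For a closed site x define $\xi_x=D_x^{-1/2}(G^\circ_{xa})_{a\in A}$. By Eq. (10), these vectors have the Gram matrix

$$\Pi_{xy}=\xi_x^T\bar\xi_y=\delta_{xy}+D_x^{1/2}D_y^{1/2}R^\circ_{xy}+\overline{D_x^{1/2}D_y^{1/2}R^\circ_{yx}} .\tag{13}$$

Equation (10) also gives $R^\circ_{by}=\sum_aS_{ba}\overline{G^\circ_{ya}}$ for $b\in A$ and y closed.

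In Eq. (11), replace the row of $G_M(z)$ and the column of $R_M(z)$ by their values at z = 1. By Lemma 1(a), these vectors in $\mathbb C^A$ change by $O_\prec(M^{-1/2})$ in norm, and the entries of $G_M(z)-1$ are $\prec M^{-1/2}$. Lemma 2 then yields

$$Y^i_{xy}=\xi_x^T\Gamma^i\bar\xi_y+O_\prec(M^{-1/2}),$$

where $\Gamma^i$ is ΓS or its adjoint.

If β = 1, then Π is real. After an $\mathcal F_M$-measurable unitary change of basis in $\mathbb C^A$, we may therefore take every $\xi_x$ to be real.

Put $Q_{ab}=\operatorname{avg}_x\xi_x(a)\bar\xi_x(b)$. Up to $O_\prec(M^{-1/2})$, the expression inside (12) equals $W=\sum\kappa_{abcd}\Gamma^1_{ab}\Gamma^2_{cd}$, where

$$\kappa_{abcd}=\operatorname{avg}_x\xi_x(a)\bar\xi_x(b)\xi_x(c)\bar\xi_x(d)-Q_{ab}Q_{cd}-Q_{ad}Q_{cb}-1_{\beta=1}Q_{ac}Q_{bd}.$$

The tensor κ is $\mathcal F_M$-measurable. We work on the event $\Omega=\{\|R^\circ\|_{\max}\lesssim\Lambda_M\}$, which holds w.o.p. On it, $\|\kappa\|_2\lesssim1$.

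*Step 2: averaging over the open phases.* For a random vector γ with an independent copy $\tilde\gamma$, the matrix $\mathbb E\gamma\gamma^\dagger$ has squared Hilbert–Schmidt norm $\mathbb E|\langle\gamma,\tilde\gamma\rangle|^2$. Apply this to $\gamma=\Gamma^1\otimes\Gamma^2$, with a tilde denoting resampling of the phases in A. We obtain

$$\mathbb E[|W|^2\mid\mathcal F_M]\le\|\kappa\|_2^2\;\mathbb E\Big[\prod_{i=1,2}|\operatorname{Tr}\Gamma^{i\dagger}\tilde\Gamma^i|^2\;\Big|\;\mathcal F_M\Big]^{1/2}.$$

Each trace has the modulus of a trace $\operatorname{Tr}\Gamma^\dagger\tilde\Gamma$. Insert the singular value decomposition of $\tilde\Gamma$ and use Lemma 2. This shows that each trace is $\prec M$. Since Γ is polynomially bounded,

$$\mathbb E[|W|^2\mid\mathcal F_M]\prec M^2\|\kappa\|_2^2 .\tag{14}$$

*Step 3: the size of κ.* Let $g=1+2/\beta$ be the number of pairings subtracted in κ. Let $\sigma^2=\operatorname{avg}_{x,y}|\Pi_{xy}|^2=\operatorname{Tr}Q^2$. Expanding the square and using Jensen's inequality,

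$$\begin{aligned}\|\kappa\|_2^2&=\operatorname{avg}|\Pi_{xy}|^4-2g\operatorname{avg}_x\big(\operatorname{avg}_y|\Pi_{xy}|^2\big)^2+g\sigma^4+g(g-1)\operatorname{Tr}Q^4\\&\le\operatorname{avg}|\Pi_{xy}|^4-g\sigma^4+6\operatorname{Tr}Q^4 .\end{aligned}\tag{15}$$

Here $\operatorname{Tr}Q^4=\operatorname{avg}\Pi_{x_1x_2}\Pi_{x_2x_3}\Pi_{x_3x_4}\Pi_{x_4x_1}$. Coinciding sites contribute O(1/N) to these averages.

Neither Π nor Ω depends on the order in which the sites were closed. In expectations over distinct sites we may therefore take $x_1,\dots,x_4$ to be the last four sites closed. Put $m=M+4$, $S=S_m$ and $\Lambda=\Lambda_M$. Given $\mathcal F_m$, these sites form a uniform quadruple in $A_m$, with independent uniform phases. By Eq. (8) and Lemma 1(a), replacing $R^\circ$ by S in Eq. (13) costs $O(\Lambda^2)$ w.o.p.

Now average over the four phases, using subscripts 1, …, 4 for the sites.

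- The quantity $|\Pi_{12}|^2$ becomes $|S_{12}|^2+|S_{21}|^2$. By unitarity, $\mathbb E[\sigma^21_\Omega]=2/M+O(\Lambda^3)$.
- The quantity $|\Pi_{12}|^4$ becomes $|S_{12}|^4+|S_{21}|^4+4|S_{12}S_{21}|^2$. By Lemma 1(b), its mean is $4g/M^2+O(M^{-11/5})$.
- In the four-cycle, only $S_{12}\bar S_{32}S_{34}\bar S_{14}$ and one similar term survive. Summed over all indices, each gives $\operatorname{Tr}(SS^\dagger)^2=m$. Coinciding indices account for $O(m^3\Lambda^4)$ of this sum. Hence $\mathbb E[1_\Omega\operatorname{Tr}Q^4]=O(\Lambda^5)$.

Since $\mathbb E[\sigma^41_\Omega]\ge(\mathbb E[\sigma^21_\Omega])^2$, the leading terms in (15) cancel, and $\mathbb E[1_\Omega\|\kappa\|_2^2]\lesssim M^{-11/5}$. With (14), this proves (12). ∎

### C. Loop equations

Write the eigenvalues of U as $e^{-2ix_\alpha/N}$, and extend the points $x_\alpha$ with period πN. Their law is translation invariant, with intensity 1/π. For Im w > 0 define

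$$V(w)=i\big(2G(e^{2iw/N})-1\big),\qquad V(\bar w)=V(w)^\dagger,\qquad s(w)=\operatorname{tr}V(w).$$

The eigenvalues of V are $\cot((x_\alpha-w)/N)$. So s is the principal-value Stieltjes transform of the periodic configuration, and $V'=(V^2+1)/N$.

Let $D_x=e^{-i\varphi_x}$. Then $\partial_{\varphi_x}G=-iGe_xe_x^\dagger(G-1)$, which gives

$$\partial_{\varphi_x}V_{xx}=-\tfrac12(V_{xx}^2+1),\qquad \partial_{\varphi_x}s=-\tfrac12V'_{xx}.\tag{16}$$

Write $s_j=s(w_j)$. The addition formula for the cotangent gives

$$N^{-2}\operatorname{Tr}V(w_1)V(w_2)=\frac{s_1-s_2}{w_1-w_2}+O_\prec(1/N).$$

Adding a constant to $Y^1$ or $Y^2$ changes the expression in (12) by $O_\prec(1/N)$. Therefore

$$\operatorname{avg}_xV_{xx}(w_1)V_{xx}(w_2)=s_1s_2+\frac2\beta\,\frac{s_1-s_2}{w_1-w_2}+\text{error}.\tag{17}$$

The error is $O(N^{-1/50})$ in $L^2$, locally uniformly off the real axis. By Cauchy's formula, so is its $w_2$-derivative.

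Let $\Phi=\prod_{j=2}^rs_j$, and let $\Phi_j$ be the same product without $s_j$. Insert (16) and (17) into the identity $\mathbb E\operatorname{avg}_x\partial_{\varphi_x}[V_{xx}(w_1)\Phi]=0$. Then subtract $\mathbb E[s_1'\Phi+\sum_js_1s_j'\Phi_j]=0$, which expresses translation invariance. Since $s\prec1$, the result is

$$\mathbb E\Big[\Big(s_1^2+1+\frac{2-\beta}\beta s_1'\Big)\Phi+\frac2\beta\sum_{j=2}^r\partial_{w_j}\frac{s_1-s_j}{w_1-w_j}\,\Phi_j\Big]\longrightarrow0 .\tag{18}$$

We use the following case of Theorem 1.9 of Ref. [6]. *Let β be rational. Let $s_N$ be random Nevanlinna functions with all moments finite, whose representing measures are point configurations. Suppose (18) holds for every r ≥ 1, uniformly on compact subsets of $\mathbb C\setminus\mathbb R$. Then the configurations converge vaguely in law to the $\mathrm{Sine}_\beta$ process of intensity 1/π.*

We also need uniform moment bounds, which follow as in Ref. [13]. In (18) take $w_1=w$ and $\Phi=s(w)^{p-2}s(\bar w)^p$, with p ≥ 2. The derivative terms are sums over the points, each bounded by a w-dependent multiple of |Im s|. Hence $\mathbb E|s|^{2p}\lesssim\mathbb E(1+|s|)^{2p-1}$, so all moments of s(w) are bounded uniformly in N.

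Take w = iλ/4 and $z=e^{-\lambda/2N}$. Then Im s is a linear statistic with an integrable kernel. Its tails are uniformly small in $L^1$, because the intensity is constant. It therefore converges in law, and by the moment bounds its variance converges to the $\mathrm{Sine}_\beta$ value [9],

$$\operatorname{Var}(\operatorname{Im}s)\longrightarrow2\int_0^\infty e^{-\lambda u}K_\beta(u)\,du .$$

The quantity $s-i=2i\operatorname{tr}(G-1)$ is a power series in the $D_x$ without constant term. So it and its square have mean zero, and $\mathbb E|s-i|^2=2\operatorname{Var}(\operatorname{Im}s)$. Thus

$$\mathbb E|\operatorname{tr}(G-1)|^2\longrightarrow\int_0^\infty e^{-\lambda u}K_\beta(u)\,du .$$

Finally, apply Lemma 3 to G − 1 and its adjoint. Different powers of U are orthogonal under the average over a global phase, so

$$\sum_{l\ge1}e^{-\lambda l/N}P(l)=\mathbb E|\operatorname{tr}(G-1)|^2+\frac2{\beta N}\sum_{l\ge1}e^{-\lambda l/N}+o(1).$$

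This proves the Proposition. ∎

## VI. Conclusion

We have proved the orthogonal and unitary crossover laws for deterministic kicked rotors. In the regime considered, the free Hamiltonian affects the limiting curve only through its symmetry index. This establishes there the link between dynamical and spectral universality conjectured in Ref. [4].

The result has three limitations:

- The denominator q is prime.
- The energy is averaged over dilations and initial momenta. We do not prove the law for each individual p.
- The kicks are extremely strong. The window $k\ll q\ll k^2$, in which the field theory is derived, is not covered.

All three enter in the reduction of Sec. III. The Proposition itself holds for every sequence of unitaries satisfying (7).

## Appendix A: Proof of Lemma 1

Set z = 1. On $A_m$ define

$$L_{ab}=|S_{ab}|^2,\qquad X=L-J_m,\qquad C_{ab}=S_{ab}\bar S_{ba},$$

where $J_m$ has all entries 1/m. Extend these matrices by zero to all sites. The matrix L is doubly stochastic on $A_m$, and C is Hermitian.

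Let $\mathcal G_m$ be the event that, at every stage $m'\in[m,N]$,

$$\|S\|_{\max}\le\Lambda_{m'},\qquad \|X\|\le m'^{-1/4},\qquad\text{and, if }\beta=2,\quad\|C\|\le m'^{-1/4}.$$

By (7), $\mathcal G_N$ holds. We show that $\mathcal G_{m+1}\setminus\mathcal G_m$ has negligible probability for $m\ge N^\delta$. On $\mathcal G_m$, with $\Lambda=\Lambda_m$, we have $|c|\le2$ and $\mathbb E|c|^2=1+O(\Lambda^2)$.

**Operator norms.** Closing j changes $L_{ab}$ by

$$2\operatorname{Re}(c\,S_{aj}\bar S_{ab}S_{jb})+|c|^2L_{aj}L_{jb}.$$

Let $\pi_m$ project onto the vectors supported in $A_m$ with zero sum. Then $X_m=\pi_mL_m\pi_m$, and $\pi_mJ_{m'}=0$ for $m'\ge m$. Therefore

$$X_m=\pi_m\Big(X_N+\sum_{m'>m}\Delta_{m'}\Big)\pi_m,\qquad \Delta_{ab}=2\operatorname{Re}(c\,S_{aj}\bar S_{ab}S_{jb})+|c|^2X_{aj}X_{jb}.$$

The first part of Δ comes from a unitary matrix multiplied on both sides by diagonal matrices of norm at most Λ. The rows and columns of X have norm at most Λ. Hence $\|\Delta_m\|\lesssim\Lambda^2$ on $\mathcal G_m$. The conditional mean of $\Delta_m$ is $X^2/m+O(\Lambda^4)$, which has norm $O(m^{-3/2})$.

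The matrix Azuma inequality [14] states that N × N martingale differences of norms at most $a_i$ have a sum of norm at least t with probability at most $2N\exp(-t^2/8\sum a_i^2)$. Apply it to the centered increments $\Delta_{m'}1_{\mathcal G_{m'}}$. Since $\sum_{m'>m}\Lambda_{m'}^4\lesssim m^{-1+4\varepsilon}$, we get $\|X_m\|\lesssim m^{-1/3}$ w.o.p. on $\mathcal G_{m+1}$.

The increment of $C_{ab}$ is

$$c\,S_{aj}\bar S_{ba}S_{jb}+\bar c\,\bar S_{ja}S_{ab}\bar S_{bj}+|c|^2C_{aj}C_{jb}.\tag{A1}$$

It has norm $O(\Lambda^2)$ and conditional mean $C^2/m+O(\Lambda^4)$. For β = 2, the same argument, with $1_{A_m}$ in place of $\pi_m$, gives $\|C_m\|\lesssim m^{-1/3}$.

**Entries.** Let $n_p=\sum_{a,b}|S_{ab}|^{2p}$, so that $n_1=m$. On $\mathcal G_m$, for p ≥ 2, the phase average of $|S_{ab}+cS_{aj}S_{jb}|^{2p}$ is

$$|S_{ab}|^{2p}+p^2|S_{ab}|^{2p-2}L_{aj}L_{jb}+O\big(\Lambda L_{aj}(|S_{ab}|^{2p}+|S_{jb}|^{2p})\big).$$

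Here the terms containing only c, or only $\bar c$, vanish, and the remainder is bounded by Young's inequality.

Sum over a and b, and average over j. In the middle term write $L_{aj}=1/m+X_{aj}$. Interpolation between $\ell^2$ and $\ell^\infty$ gives $\|X\|_{p\to p}\le2m^{-1/2p}$. By Hölder's inequality, the conditional mean of the sum is

$$n_p+\frac{p^2n_{p-1}}{m^2}+O(m^{-1-1/2p}\,n_p).\tag{A2}$$

Deleting row and column j can only lower the sum. Initially $n_p\le N^{2-p+o(1)}$. Iterating (A2), with induction on p, gives

$$\mathbb E[n_p(m)1_{\mathcal G_{m+1}}]\le N^{o(1)}m^{2-p}.$$

By Markov's inequality, the entry bound fails on $\mathcal G_{m+1}$ with probability at most $N^{o(1)}m^{2-2p\varepsilon}$. Since p is arbitrary, $\mathcal G_m$ holds w.o.p. for all $m\ge N^\delta$.

**Part (a).** By Eq. (8), the entries of $R_m(1)$ with both indices in $A_{m+2}$ are $O(\Lambda_m)$ w.o.p. The matrix $R_m$ does not depend on the order of the closed sites. Given D and $A_m$, any chosen pair of indices lies in $A_{m+2}$ with probability at least $N^{-2}$. So the bound extends to all entries.

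The bound at nearby z follows from the series

$$R_m(z)=\sum_{l\ge0}(z-1)^l\big(R_m(1)D^{(m)}\big)^lR_m(1).$$

Other points of the circle are covered by rotating all phases of D.

**Part (b).** On $\mathcal G_m$ we have $n_2\le m^{2\varepsilon}$. The update multiplies row and column j by $1+O(\Lambda)$. Deleting them therefore removes $(2/m)n_2(1+O(\Lambda))+O(\Lambda^4)$ on average. With (A2),

$$\mathbb En_2(m-1)=(1-2/m)\,\mathbb En_2(m)+4/m+O(m^{-6/5}).$$

The fixed point is 2, and the initial value $N^{o(1)}$ is damped by a factor $O((m/N)^2)$. This proves the first claim, and also the second when β = 1.

For β = 2, let $\tilde n=\sum|C_{ab}|^2\le n_2$. By (A1), the phase average of the updated $|C_{ab}|^2$ is

$$|C_{ab}|^2+L_{aj}L_{jb}L_{ba}+L_{ab}L_{bj}L_{ja}+2\operatorname{Re}(C_{ba}C_{aj}C_{jb})+O(\Lambda^7).$$

Summing over a and b and averaging over j gives $\tilde n+(2/m)(\operatorname{Tr}L^3+\operatorname{Tr}C^3)+O(m^2\Lambda^7)$. Now $\operatorname{Tr}L^3=1+\operatorname{Tr}X^3$, and both $\operatorname{Tr}X^3$ and $\operatorname{Tr}C^3$ are $O(m^{-1/4}n_2)$. After the deletion,

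$$\mathbb E\tilde n(m-1)=(1-2/m)\,\mathbb E\tilde n(m)+2/m+O(m^{-6/5}).$$

The fixed point is 1. ∎

## Appendix B: Proof of Lemma 2

First take $|z|=1-1/N$. Define

$$h(u)=(1-|z|^2)\|G^\dagger u\|^2=2\operatorname{Re}\langle u,Gu\rangle-\|u\|^2 .$$

Use $G=G_m+zG_m1_{A_m}UG$, the Cauchy–Schwarz inequality and Eq. (9). Since U commutes with G, every unit vector u satisfies

$$h(u)\le\big(2\operatorname{Re}\langle u,G_mu\rangle-1\big)\Big(1+\sum_{a\in A_m}h(e_a)\Big).\tag{B1}$$

We apply this at $m_0=\lceil N^\delta\rceil$, with δ arbitrarily small.

**Coordinate vectors.** By Lemma 1(a), w.o.p.

$$\max_xh(e_x)\le2+2\sum_{a\in A_{m_0}}h(e_a).$$

The matrix $G-G_{m_0}$ has rank at most $m_0$ and norm at most 2N. Hence $\operatorname{avg}_xh(e_x)\lesssim m_0$ w.o.p.

Given D, Markov's inequality shows that $\sum_{a\in A_{m_0}}h(e_a)\le2m_0\operatorname{avg}_xh(e_x)$ with probability at least 1/2. But $\max_xh(e_x)$ depends on D alone. It is therefore $O(m_0^2)$ w.o.p., and so $h(e_x)\prec1$.

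**Vectors determined by $\mathcal F_M$.** Let u be such a unit vector, possibly depending also on auxiliary randomness. Assume that u or Bu is supported in $A_M$. Put

$$y_m=\langle u,G_mu\rangle,\qquad \alpha_m(i)=\langle u,G_me_i\rangle .$$

In both cases $y_M=1$, and Eq. (9) gives $|\alpha_M(i)|\le2$ for $i\in A_M$. By Eq. (8), as m decreases these quantities have the martingale increments $c\,\alpha_m(j)(R_mu)_j$ and $c\,\alpha_m(j)(R_m)_{ji}$, respectively.

Stop the process at $m_0$, or earlier if $\operatorname{Re}y_m>m_0^{1/2}$, if $\max_{i\in A_m}|\alpha_m(i)|>3$, or if the entry bound of Lemma 1(a) fails. Before stopping, Eq. (9) gives

$$\sum_{j\in A_m}\big(|\alpha_m(j)|^2+|(R_mu)_j|^2\big)\lesssim m_0^{1/2}.$$

Consequently:

- The increments of y are $O(m_0^{1/4})$, with total conditional variance $O(m_0^{1/2}\ln N)$.
- The increments of α(i) are $O(\Lambda_{m_0})$, with total conditional variance $O(m_0^{1/2}\Lambda_{m_0}^2)$.

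By Freedman's inequality [15], a martingale with increments at most a and total conditional variance at most $\sigma^2$ has maximal displacement $\prec a+\sigma$. Thus $y_m\prec m_0^{1/4}$ and $\alpha_m(i)-\alpha_M(i)\prec m_0^{-1/4+\varepsilon}$, so w.o.p. there is no early stop. Equation (B1) gives $h(u)\prec m_0^{3/2}$, and hence $h(u)\prec1$.

**Completion.** Apply these bounds at N equally spaced points z. For each vector u considered, the spectral measure of U then gives mass $\prec1/N$ to every arc of length 1/N. Summing over arcs gives $\langle u,|G(z)|u\rangle\prec1$ whenever $1-|z|\gtrsim1/N$.

Since G is normal, $|\langle u,Gv\rangle|^2\le\langle u,|G|u\rangle\langle v,|G|v\rangle$. With $\Gamma=1_A(G-1)B^\dagger1_A$, this proves the bounds on $G_{xy}$ and $\langle u,\Gamma v\rangle$. Finally, the trace norm of Γ is at most

$$M+\big\|1_A|G|^{1/2}\big\|_2\,\big\||G|^{1/2}B^\dagger1_A\big\|_2\prec M .\qquad∎$$
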